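\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bl}{\mathcal{B}\ell}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Higher-Order Linking Forms and Cyclic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Leidy's theorem \cite{leidy} that the
$n$th-order linking form of a knot is not determined by its Alexander
modules of order at most $n$ and its linking forms of order less than
$n$. Restricting to an infinite cyclic group of covering
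transformations produces a hermitian form, which is positive definite
for one of our two knots and negative definite for the other.
\end{abstract}

\maketitle

\section{Introduction}

Trotter \cite{trotter} showed in 1973 that the Alexander module of a
knot does not determine its Blanchfield form. T. Cochran \cite{nckt}
asked whether the same is true of the modules $\A_n$ and linking forms
$\Bl_n$ that come from the deeper terms of the derived series of the
knot group. C. Leidy \cite{leidy} answered the question with the
following theorem, of which we give a new proof.

\begin{main}
Let $n\geq 0$. There is a pair of knots $K_0$, $K_1$ with
$\A_i(K_0)\cong\A_i(K_1)$ for $0\leq i\leq n$ and
$\Bl_i(K_0)\cong\Bl_i(K_1)$ for $0\leq i<n$, whose forms $\Bl_n(K_0)$
and $\Bl_n(K_1)$ are not isomorphic.
\end{main}

We use Leidy's knots, which are obtained by infecting a fibered knot
along a curve $\eta$, once by a knot $J$ and once by its reversed
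mirror image $-J$. The difficulty is to tell their forms apart. The
argument in \cite{leidy} splits off an orthogonal summand, transfers
it to the $0$-surgery on $J$, and identifies it with the boundary of
the intersection form of a $4$-manifold. It then applies the
localization sequence in L-theory, together with the theorem
\cite[Prop.~5.12]{cot} that the $L^2$-signature of a nonsingular form
over the group ring is its ordinary signature. A problem in the proof
of the splitting was later found and repaired by S. Friedl, C. Leidy,
M. Nagel, and M. Powell \cite{flnp}.

Our proof needs none of these steps. We consider only the elements of
$\A_n$ that are annihilated by a polynomial in the single group
element $\eta$, and in their linking numbers we keep only the powers
of $\eta$. What remains is an orthogonal sum of copies of the
classical Blanchfield form of $J$. When $J$ is a trefoil, such a sum
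is definite, and its sign tells us which trefoil was used. A short
dimension count then extends the result to all of the pairs in
\cite[Section~7]{leidy}. In fact it shows that $\Bl_n$ remembers the
Levine-Tristram signatures of $J$ away from the roots of the Alexander
polynomial, and not just their integral.

We first collect the classical facts that will be needed. Knots are
oriented and PL, and $\Lambda=\Z[t,t^{-1}]$ has the involution
$\overline{t}=t^{-1}$. Every Seifert matrix is S-equivalent to a
(possibly empty) matrix of non-zero determinant, and S-equivalence
preserves the Alexander module, the Blanchfield form, and the
signatures; see \cite{trotter}. We call such a matrix a
\emph{nonsingular Seifert matrix} for the knot.

\begin{theorem}[\cite{kearton}, \cite{trotter}; see \cite{fp}, Thm. 1.3]
\label{classical}
Let $V$ be an $m\times m$ nonsingular Seifert matrix for $J$. Then
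$\A_0(J)\cong\Lambda^m/(V-tV^T)\Lambda^m$, and the Blanchfield form is
\begin{equation*}
\Bl_0(u,v)=\overline{u}^{\,T}B(t)\,v\in\Q(t)/\Lambda,
\qquad B(t)=(1-t)(V-tV^T)^{-1}.
\end{equation*}
\end{theorem}

Other conventions transpose $V$, or change the sign of the form for
all knots at once. Neither affects our arguments.

Let $\Delta_J(t)=\det(V-tV^T)$. Since $\Delta_J(1)=1$, the matrix
$V-tV^T$ is injective modulo every prime, so $\A_0(J)$ is torsion-free
as an abelian group. Since $V$ is invertible over $\Q$, the standard
basis of $\Lambda^m$ gives a basis of the vector space
$\A_0(J)\otimes_\Z\C$. If $|\omega|=1$, $\omega\neq1$, and
$\Delta_J(\omega)\neq0$, then
\begin{equation}\label{signature}
B(\omega)^{-1}=|1-\omega|^{-2}
\left((1-\overline{\omega})V+(1-\omega)V^T\right).
\end{equation}
Thus $B(\omega)$ and its complex conjugate $B(\omega^{-1})$ are
hermitian matrices with the same eigenvalues, and their signature is
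the Levine-Tristram signature $\sigma_\omega(J)$. Finally, $-V$ is a
nonsingular Seifert matrix for $-J$. Hence $\A_0(-J)\cong\A_0(J)$,
while $B$ changes sign.

\section{The Higher-Order Modules and Forms}

We follow \cite{nckt} and \cite[Section~2]{leidy}. Let $K$ be a knot
with exterior $E(K)$ and group $G$. Put $G^{(0)}=G$,
$G^{(k+1)}=[G^{(k)},G^{(k)}]$, and
$\Gamma_n=\Gamma_n(K)=G/G^{(n+1)}$. The right $\Z\Gamma_n$-module
$\A_n(K)$ is the first homology of the $\Gamma_n$-cover of $E(K)$. The
ring $\Z\Gamma_n$ is an Ore domain \cite[Prop.~3.2]{cot}, with
involution $\overline{g}=g^{-1}$ and skew field of fractions $\K_n$,
and $\A_n(K)$ is a torsion module \cite[Prop.~3.10]{nckt}.

Given $1$-cycles $x$ and $y$ in the cover, there are therefore a
non-zero $\gamma\in\Z\Gamma_n$ and a $2$-chain $\alpha$ with
$\partial\alpha=x\gamma$. With the chains in general position, the
linking form $\Bl_n(K)$ is given by
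\begin{equation}\label{formula}
\Bl_n(x,y)=\overline{\gamma}^{\,-1}
\sum_{g\in\Gamma_n}(\alpha\cdot yg)\,g^{-1}\in\K_n/\Z\Gamma_n,
\end{equation}
where the dot is the ordinary intersection number. This is the usual
homological definition written out on chains: the cycle
$\alpha\gamma^{-1}$ with $\K_n/\Z\Gamma_n$ coefficients has Bockstein
$x$, and Poincar\'e duality followed by evaluation intersects it with
$y$. The form is additive in each variable, and
$\Bl_n(xg,yg')=g^{-1}\Bl_n(x,y)g'$ for $g,g'\in\Gamma_n$.

To compare two knots, one has to identify their coefficient rings.

\begin{definition}
An isomorphism from $\Bl_n(K_0)$ to $\Bl_n(K_1)$ consists of a group
isomorphism $\theta:\Gamma_n(K_0)\to\Gamma_n(K_1)$ and an additive
bijection $\varphi:\A_n(K_0)\to\A_n(K_1)$ such that
\begin{equation*}
\varphi(xg)=\varphi(x)\theta(g),\qquad
\Bl_n(\varphi x,\varphi y)=\theta\left(\Bl_n(x,y)\right).
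\end{equation*}
\end{definition}

Our knots will come with a preferred identification $\theta$. All of
the isomorphisms in the Main Theorem will hold for this one and the
identifications that it induces on the $\Gamma_i$, while the
non-isomorphism will hold for every $\theta$.

\section{The Effect of Genetic Infection}\label{infection}

We fix $n$, a knot $K$ with group $G$, and an oriented circle $\eta$
in $E(K)$ that is unknotted in $S^3$, as follows. If $n=0$, then $K$
is the unknot and $\eta$ is a meridian. If $n\geq1$, then $K$ is any
non-trivial fibered knot, and $\eta$ is any such circle that
represents an element of $G^{(n)}\setminus G^{(n+1)}$. These circles
exist. Indeed, $G^{(1)}$ is a non-abelian free group, hence so is
$G^{(n)}$, and therefore $G^{(n)}\neq G^{(n+1)}$. Moreover, any circle
can be unknotted by changing crossings with itself, which preserves
its homotopy class in $E(K)$.

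Write $\Gamma=\Gamma_n(K)$. In both cases $G^{(n)}$ is a free group,
so $A=G^{(n)}/G^{(n+1)}$ is \emph{free abelian}. It is the $n$th
derived subgroup of $\Gamma$, so it is preserved by all automorphisms
of $\Gamma$. Let $H\subset A$ be the infinite cyclic group generated
by $\eta$.

Let $X$ be $E(K)$ with an open tubular neighborhood of $\eta$ removed.
For a knot $J$, the \emph{infected knot} $K(\eta,J)$ is the satellite
with exterior $X\cup E(J)$. Here the meridian of $J$ is glued to the
longitude of $\eta$, and the longitude of $J$ to a meridian of $\eta$,
in such a way that the orientations of the two pieces agree. There is
a map from $E(J)$ to the removed solid torus that extends the gluing
map and is an isomorphism on homology. Together with the identity of
$X$, it defines a map $f:E(K(\eta,J))\to E(K)$.

The results of this section are known. The statements about groups and
modules are due to Cochran \cite[Section~8]{nckt}, and those about
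forms can be found in \cite[Section~4]{leidy} and \cite{flnp}. We give
direct proofs of the parts that we use.

\begin{lemma}
The map $f$ induces an isomorphism $\Gamma_n(K(\eta,J))\to\Gamma$.
\end{lemma}

\begin{proof}
Let $\widehat{G}$ be the group of $K(\eta,J)$, and let $P$ be the
image of $\pi_1(E(J))$ in it. By van Kampen's theorem,
$f_*:\widehat{G}\to G$ is onto, and its kernel is normally generated
by $[P,P]$. Suppose that $P\subset\widehat{G}^{(k)}$, as is the case
for $k=0$. Then $\ker f_*\subset\widehat{G}^{(k+1)}$, so
$f_*^{-1}(G^{(k+1)})=\widehat{G}^{(k+1)}$. If $k<n$, then
$f_*(P)=\langle\eta\rangle\subset G^{(k+1)}$, and hence
$P\subset\widehat{G}^{(k+1)}$. By induction we reach $k=n$, which
gives the lemma.
\end{proof}

We use $f$ to identify $\Gamma_i(K(\eta,J))$ with $\Gamma_i(K)$ for
all $i\leq n$.

\begin{proposition}\label{lower}
For $0\leq i<n$, the map $f_*:\A_i(K(\eta,J))\to\A_i(K)$ is an
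isomorphism that preserves $\Bl_i$.
\end{proposition}

\begin{proof}
Since $\eta$ is trivial in $\Gamma_i$, the $\Gamma_i$-cover of
$E(K(\eta,J))$ is obtained from that of $E(K)$ by replacing each lift
of the solid torus around $\eta$ with a copy of $E(J)$. On each copy,
$f$ is a homology isomorphism. By the Mayer-Vietoris sequence and the
five lemma, $f_*$ is an isomorphism.

Represent two elements of $\A_i(K)$ by cycles $x$ and $y$ lying over
the interior of $X$. The same cycles represent their preimages under
$f_*$. Choose $\alpha$ in \eqref{formula} so that it meets the lifted
solid tori in a sum of meridian discs, and replace each disc with a
lifted Seifert surface for $J$. The result is a chain in the cover of
$E(K(\eta,J))$ with the same boundary as $\alpha$ and the same
intersection number with every $yg$. So the two forms agree.
\end{proof}

\begin{proposition}\label{top}
There is a decomposition of $\Z\Gamma$-modules
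\begin{equation}\label{sum}
\A_n(K(\eta,J))\cong\A_n(K)\oplus\left(\A_0(J)\otimes_\Lambda\Z\Gamma\right)
=\A_n(K)\oplus\bigoplus_{Hg\in H\backslash\Gamma}\A_0(J)g,
\end{equation}
where $t$ acts on $\Z\Gamma$ as $\eta$. For $u,v\in\A_0(J)$ and
$g,g'\in\Gamma$,
\begin{equation}\label{values}
\Bl_n(ug,vg')=g^{-1}\left(\Bl_0(u,v)|_{t=\eta}\right)g'.
\end{equation}
\end{proposition}

\begin{proof}
In the $\Gamma$-cover, the preimage of $E(J)$ is the disjoint union of
translates $Yg$, one for each coset $Hg$, where $Y$ is the infinite
cyclic cover of $E(J)$. The boundary of $Y$ is an open annulus, whose
core bounds a lifted Seifert surface in $Y$. Thus $\partial Y\to Y$ is
an isomorphism on $H_0$ and is zero on $H_1$. If $\widetilde{X}$ is
the preimage of $X$, the Mayer-Vietoris sequence gives
\begin{equation*}
\A_n(K(\eta,J))\cong
\operatorname{coker}\Big(\bigoplus_{Hg}H_1(\partial Yg)\to
H_1(\widetilde{X})\Big)\oplus\bigoplus_{Hg}H_1(Yg).
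\end{equation*}
The cokernel does not depend on $J$. Taking $J$ to be the unknot shows
that it is $\A_n(K)$, which proves \eqref{sum}.

For cycles $u$ and $v$ in $Y$, choose a non-zero $p\in\Lambda$ and a
chain $\alpha$ in $Y$ with $\partial\alpha=u\,p(\eta)$. If
$g\notin H$, then $vg$ is disjoint from $Y$. So only the elements of
$H$ contribute to \eqref{formula}, which becomes the formula for
$\Bl_0(u,v)$ with $\eta$ in place of $t$. Now \eqref{values} follows
by sesquilinearity.
\end{proof}

\section{Reducing from $\Bl_n$ to a Hermitian Form}

Let $L=K(\eta,J)$, and let $c=\theta(\eta)$ for some automorphism
$\theta$ of $\Gamma$. Define a subgroup of $\A_n(L)$ by
\begin{equation*}
T_c(L)=\{x\in\A_n(L): x\,p(c)=0\text{ for some non-zero }p\in\Lambda\}.
\end{equation*}
The idea of using torsion and fiberedness to discard the summand
$\A_n(K)$ is from \cite[Section~5]{leidy}, which relies on
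\cite[Prop.~9.3]{nckt}. There the torsion is taken over the group ring
of $[\Gamma,\Gamma]$. By taking it over a cyclic group, we also
discard the summands $\A_0(J)g$ that are moved by $c$. (Polynomials in
elements of an abelian normal subgroup are also used, for
localization, in \cite{chl}.)

\begin{proposition}\label{torsion}
$T_c(L)$ is the sum of those summands $\A_0(J)g$ in \eqref{sum} for
which $g^{-1}Hg=\langle c\rangle$.
\end{proposition}

\begin{proof}
We compute the torsion of \eqref{sum} as a module over
$\Z[c,c^{-1}]$. If $n=0$, then $\A_n(K)=0$. If $n\geq1$, the infinite
cyclic cover of $E(K)$ deformation retracts to a graph, since $K$ is
fibered. Lifting the retraction identifies $\A_n(K)$ with the group of
$1$-cycles in a $[\Gamma,\Gamma]$-cover of this graph. As
$c\in[\Gamma,\Gamma]$, the $1$-chains of that cover form a free
$\Z[c,c^{-1}]$-module. So $\A_n(K)$ contributes no torsion.

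The other summands are permuted by $c$. Suppose that the orbit of $Hg$
is infinite, and let $x$ be a non-zero element of
$\bigoplus_{k\in\Z}\A_0(J)gc^k$. For $p\neq0$, the highest term of
$x\,p(c)$ is a translate of the highest term of $x$, multiplied by the
leading coefficient of $p$. It is non-zero because $\A_0(J)$ is a
torsion-free abelian group. So infinite orbits contribute no torsion.

Suppose that the orbit of $Hg$ is finite, and let $a=g^{-1}\eta g$.
Then $c^k=a^l$ for some non-zero integers $k$ and $l$. For an element
of the free abelian group $A$, consider the greatest common divisor of
its coordinates. This number is invariant under automorphisms of $A$,
so it has the same value $d>0$ for $\eta$, $a$, and $c$. Hence
$|k|d=|l|d$, and so $a=c^{\pm1}$. That is,
$g^{-1}Hg=\langle c\rangle$. Conversely, when this equality holds, $c$
preserves $\A_0(J)g$ and acts on it as $t^{\pm1}$, so the whole
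summand is torsion.
\end{proof}

By \eqref{formula}, the values of $\Bl_n$ on $T_c(L)$ are represented
by fractions $p(c)^{-1}r$ with $0\neq p\in\Lambda$ and
$r=\sum r_g\,g\in\Z\Gamma$. On the additive group of these fractions,
define
\begin{equation*}
\pr_c\left(p(c)^{-1}r\right)=p(t)^{-1}\sum_{k\in\Z}r_{c^k}\,t^k\in\Q(t).
\end{equation*}
This is well defined: if $p(c)^{-1}r=q(c)^{-1}s$, then
$q(c)r=p(c)s$, and we may compare the terms that lie in
$\langle c\rangle$. The map $\pr_c$ is additive and sends $\Z\Gamma$
into $\Lambda$.

To turn rational functions into numbers, we use a variant of the trace
function of \cite{trotter}. Fix $\omega\neq1$ on the unit circle, and
let $R\subset\Q(t)$ be the subspace of functions that are finite at
$0$, $\infty$, and $\omega$, and that vanish at $1$. A Laurent
polynomial that is finite at $0$ and $\infty$ is constant, so
$R\cap\Q[t,t^{-1}]=0$. We may therefore fix a $\Q$-linear map
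$\tau:\Q(t)\to\C$ that is zero on $\Q[t,t^{-1}]$ and is evaluation at
$\omega$ on $R$.

\begin{definition}
Let $h_c(L)$ be the sesquilinear form on $T_c(L)\otimes_\Z\C$,
conjugate-linear in the first variable, whose value on
$x,y\in T_c(L)$ is
\begin{equation*}
h_c(x,y)=\tau\left(\pr_c\Bl_n(x,y)\right).
\end{equation*}
\end{definition}

This construction uses only $\Bl_n(L)$ and $c$, and
$\pr_{\theta(\eta)}\circ\,\theta=\pr_\eta$. Consequently, if $K_0$ and
$K_1$ are two infections of $K$ along $\eta$, any isomorphism
$(\theta,\varphi)$ from $\Bl_n(K_0)$ to $\Bl_n(K_1)$ induces an
isometry
\begin{equation}\label{natural}
\varphi:h_\eta(K_0)\overset{\cong}{\longrightarrow}h_{\theta(\eta)}(K_1).
\end{equation}

\begin{theorem}\label{blocks}
Let $B(t)$ be the matrix of Theorem \ref{classical} for $J$, and
suppose that $\Delta_J(\omega)\neq0$. The summands
$\A_0(J)g\otimes\C$ of $T_c(L)\otimes\C$ are mutually orthogonal for
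$h_c(L)$, and on each of them the form has matrix $B(\omega)$ or
$B(\omega^{-1})$.
\end{theorem}

\begin{proof}
By Proposition \ref{torsion}, we may suppose that
$g^{-1}\eta g=c^{\epsilon}$ with $\epsilon=\pm1$. Then \eqref{values}
reads
\begin{equation*}
\Bl_n(ug,vg')=\left(\Bl_0(u,v)|_{t=c^\epsilon}\right)g^{-1}g'.
\end{equation*}
If $Hg'\neq Hg$, then $g^{-1}g'\notin g^{-1}Hg=\langle c\rangle$, so
$\pr_c$ kills the right side. If $g'=g$, and $u$ and $v$ run over the
standard basis, then $\pr_c$ returns the entries of $B(t^\epsilon)$
modulo $\Lambda$. These entries lie in $R$, because $B(0)=V^{-1}$,
$B(\infty)=(V^T)^{-1}$, $B(1)=0$, and
$\Delta_J(\omega^{\pm1})\neq0$. Hence $\tau$ takes them to the entries
of $B(\omega^\epsilon)$.
\end{proof}

\section{Signatures and the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
Let $J$ be the trefoil with Seifert matrix
$V=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, and
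set $K_0=K(\eta,J)$ and $K_1=K(\eta,-J)$. By Proposition \ref{lower},
their modules and forms of order less than $n$ are isomorphic. By
Proposition \ref{top}, so are their modules of order $n$, since
$\A_0(J)\cong\A_0(-J)$.

Take $\omega=-1$. The matrix $B(-1)=2(V+V^T)^{-1}$ is positive
definite, and the corresponding matrix for $-J$ is its negative. By
Theorem \ref{blocks}, $h_\eta(K_0)$ is positive definite, and its
underlying space contains $\A_0(J)\otimes\C\neq0$. By the same
theorem, $h_{\theta(\eta)}(K_1)$ has no vector of positive square, for
any automorphism $\theta$ of $\Gamma$. So there is no isometry
\eqref{natural}, and $\Bl_n(K_0)\ncong\Bl_n(K_1)$.
\end{proof}

For a general $J$ the blocks may be indefinite, and there may be
infinitely many of them, so we count positive directions per block. We
use the standard fact that a solvable group $Q$ is amenable, and hence
satisfies F{\o}lner's condition \cite{folner}: for every finite
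$S\subset Q$ and every $\varepsilon>0$, there is a finite non-empty
$F\subset Q$ with $|SF|\leq(1+\varepsilon)|F|$. The count is an
elementary relative of the approximation of $L^2$-signatures in
\cite{ls}.

\begin{theorem}\label{general}
Let $K$ and $\eta$ be as in Section \ref{infection}, and let
$K_j=K(\eta,J_j)$ for $j=0,1$. If $\Bl_n(K_0)\cong\Bl_n(K_1)$, then
$\sigma_\omega(J_0)=\sigma_\omega(J_1)$ for every $\omega\neq1$ on the
unit circle that is not a root of $\Delta_{J_0}\Delta_{J_1}$.
\end{theorem}

\begin{proof}
Let $(\theta,\varphi)$ be an isomorphism. Put
$U_j=\A_0(J_j)\otimes\C$, and let $b_j$ be the number of positive
eigenvalues of the matrix $B(\omega)$ for $J_j$. We claim that
$b_0\leq b_1$.

We may assume that $b_0>0$. Then both spaces in \eqref{natural} are
non-zero, so by Proposition \ref{torsion} there is a $g\in\Gamma$ with
$g^{-1}Hg=\theta(H)$. If $N$ is the normalizer of $H$ in $\Gamma$, the
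set of all elements with this property is $g\,\theta(N)$. Thus the
blocks of both forms are indexed by the solvable group $Q=N/H$, and
\eqref{natural} is an isometry of orthogonal sums
\begin{equation*}
\varphi:\bigoplus_{q\in Q}U_0\,q\longrightarrow
\bigoplus_{q\in Q}U_1\,g\,\theta(q).
\end{equation*}
Since $U_0$ is finite dimensional, $\varphi(U_0)$ lies in the sum of
the blocks indexed by some finite set $S\subset Q$. Since
$\varphi(U_0q)=\varphi(U_0)\theta(q)$, the sum of the blocks indexed
by a finite set $F$ is carried into the sum of those indexed by $SF$.
Comparing the largest dimensions of positive definite subspaces gives
\begin{equation*}
b_0|F|\leq b_1|SF|.
\end{equation*}
F{\o}lner's condition now proves the claim.

By symmetry $b_0=b_1$. The same argument applies to the negative
eigenvalues, and the theorem follows from \eqref{signature}.
\end{proof}

\begin{corollary}
Let $K$ and $\eta$ be as in Section \ref{infection}. If
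$\sigma_\omega(J)\neq0$ for some $\omega$ on the unit circle with
$\Delta_J(\omega)\neq0$, then $K_0=K(\eta,J)$ and $K_1=K(\eta,-J)$
satisfy the conclusions of the Main Theorem.
\end{corollary}

\begin{proof}
Propositions \ref{lower} and \ref{top} supply the isomorphisms. Since
$\sigma_\omega(-J)=-\sigma_\omega(J)$, Theorem \ref{general}
distinguishes the forms of order $n$.
\end{proof}

Because $\Delta_J$ has only finitely many roots, the corollary applies
whenever the integral of $\sigma_\omega(J)$ over the circle is
non-zero. This is the hypothesis in \cite[Section~7]{leidy}.

\section{Example}

Take $n=1$, let $K$ be a trefoil, and let $\eta$ be a small circle
around one band of its fiber surface. This circle represents a basis
element of $G^{(1)}/G^{(2)}\cong\Z^2$. Let $J$ be the trefoil used in
the proof of the Main Theorem, and let $u$ be the first standard
generator of $\A_0(J)$. In $\A_1(K(\eta,J))$ we have
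\begin{equation*}
u\,(\eta^2-\eta+1)=0,\qquad
\Bl_1(u,u)=\frac{(1-\eta)^2}{\eta^2-\eta+1}.
\end{equation*}
With $\omega=-1$, this gives $h_\eta(u,u)=\frac{4}{3}>0$. By Theorem
\ref{blocks}, no element of $\A_1(K(\eta,-J))$ satisfies these two
equations, even if $\eta$ is replaced by its image under an
automorphism of $\Gamma$. So the self-linking of a single element
distinguishes the two forms.

\end{document}
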